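\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\iprod}[1]{\left\langle #1 \right\rangle}
\newcommand{\dpair}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\Two}{\mathrm{I\!I}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}

\title{A Coframe Proof of the Curvature Formula for Regge Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gawlik and McKee that the weak curvature of a Regge metric, computed in a compatible frame, is tensorial and consists of the elementwise Riemann tensor, the jumps in second fundamental form, and the angle defects. Both singular terms come from applying the product rule to vector fields whose components in the frame are single-valued. The proof works for a larger class of frames, and it identifies the exact topological condition on the frame as a winding number.
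\end{abstract}

\section{Introduction}

Regge's model of a curved space \cite{Regge} is assembled from flat simplices. Its curvature sits on the faces of codimension 2, where the dihedral angles fail to add up to $2\pi$. Cheeger, M\"uller, and Schrader \cite{CMS} justified this notion by proving convergence under refinement, and Christiansen \cite{Christiansen} recovered it by smoothing the metric.

In finite element methods the pieces may themselves be curved, provided that neighbors induce the same metric on their common face. The curvature of such a \emph{Regge metric} has two more terms, one inside the elements and one on their interfaces. See \cite{Strichartz,BKG1} for surfaces and \cite{GNSW} for the Riemann tensor in any dimension.

Berchenko-Kogan and Gawlik \cite{BKG2} indicated that all three terms arise from an integration by parts on \emph{blow-ups} of the elements. Gawlik and McKee \cite{GM} made this a theorem. They introduced a class of discontinuous orthonormal frames, called compatible frames, and evaluated the weak form of Cartan's second structure equation in them. Our aim is a simpler proof of their main results \cite[Theorems 4 and 9]{GM}, for which we know of no proof other than theirs.

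We work with the coframe $\theta$, which sends a tangent vector to its list of components. The connection form $\omega$ is determined by the product rule
\begin{equation}\label{key}
\omega\,\theta X=\theta\nabla X-d(\theta X).
\end{equation}
We apply this to fields $X$ for which $\theta X$ is single-valued. On an interface these are the tangent fields and the normal. The last term of \eqref{key} then drops out of the jump in $\omega$, leaving the second fundamental form. Around a face of codimension 2 we take for $X$ a unit vector that sweeps through the dihedral angles. The two terms on the right of \eqref{key} then give the total angle and $2\pi$, whose difference is the angle defect.

This replaces the longest calculation in \cite{GM}, which follows transition matrices from one adapted frame to the next, forms an ordered product of conjugated exponentials, and differentiates it. Since no adapted frames enter, we also arrive directly at the frame-independent formula. The gauge transformation law then needs no computation, and the change-of-basis arguments of \cite[Section 2.5]{GM} are not needed.

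Several ideas are borrowed. The integration by parts on blow-ups and the use of a homotopy to fix an integer are as in \cite{GM}, and our Lemma~\ref{jumplemma} is an invariant version of the interface calculation there. The tangential continuity of the coframe is noted in \cite[Remark 3]{GM}, for a different purpose. Integrating a connection form around a singularity to obtain an index is the classical device behind the Gauss--Bonnet theorem \cite{Chern}; for triangulated surfaces see \cite{CDS}.

The results appear as Theorems~\ref{mainthm} and~\ref{framethm}. In brief, the weak curvature acts on an endomorphism-valued test form $\hat\phi$ by
\[
\dpair{\hat R_\dist,\hat\phi}=\sum_T\int_{\mathring T}\iprod{\hat R\wedge\hat\phi}
-\sum_{e}\int_{\mathring e}\Big[\!\!\Big[\iprod{\hat\Two_e\wedge i_{\mathring e}^*\hat\phi}\Big]\!\!\Big]
+\sum_{p}\int_{\mathring p}\iprod{\hat\Theta_p\wedge i_{\mathring p}^*\hat\phi},
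\]
where $T$, $e$, $p$ run over the elements and the interior faces of codimension 1 and 2. Section~\ref{hypsection} states the hypotheses, and Sections~\ref{ibpsection}--\ref{framesection} contain the proof. Appendix~\ref{stokesappendix} proves the form of Stokes' theorem that we use, and Appendix~\ref{compareappendix} matches our definitions with the original ones. No result of \cite{GM} is assumed. We do not revisit the construction of compatible frames or the Gauss--Bonnet theorem given there.

\subsection{Background: Frames and Coframes}

We regard an orthonormal frame at $x$ as an isometry $f:\R^n\to T_xM$, with coframe $\theta=f^{-1}$. The matrix of an endomorphism $L$ is $[L]_f=\theta L\theta^{-1}$. For a frame field, the Levi-Civita connection form is the skew matrix of one-forms $\omega^i_j=g(\nabla f_j,f_i)$, and differentiating $X=f_j(\theta X)^j$ gives \eqref{key}. If $\hat R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ is the Riemann tensor, then
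\begin{equation}\label{cartan}
\Omega:=d\omega+\omega\wedge\omega=[\hat R]_f .
\end{equation}
Equation \eqref{key} holds equally for frames and vector fields along a map into $M$. Along a constant map, $\nabla$ is ordinary differentiation in one tangent space.

For forms with values in matrices or endomorphisms, put $\iprod{A\wedge B}=A^i_j\wedge B^j_i$. This pairing is a trace, so it is unchanged when both arguments are conjugated by the same map. We write $\Ad(h)A=hAh^{-1}$.

\subsection{Meshes, Regge Metrics, and Blow-Ups}

The setting is that of \cite{GM}. Let $M$ be an oriented polyhedral $n$-manifold, $n\ge2$. Its charts take values in finite unions of parallelepipeds, and deleting its boundary faces of codimension at least 2 leaves a manifold with boundary. A \emph{mesh} is a locally finite cover of $M$ by smoothly embedded convex polytopes, closed under taking faces, in which any two polytopes meet in a common face or not at all. Each polytope $\Delta$ either lies in $\partial M$ or has its relative interior $\mathring\Delta$ in $\mathring M$. The letters $T,e,p$ denote polytopes of codimension $0,1,2$. A \emph{Regge metric} assigns a $C^2$ Riemannian metric $g^\Delta$ to every closed polytope, compatibly with restriction to faces.

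For $e\subset T$, let $\vec n^T$ be the outward $g^T$-unit normal. The second fundamental form is encoded in the endomorphism-valued one-form on $e$ given by
\[
\hat\Two_e^TX=g^T(X,\vec n^T)\,\nabla^T\vec n^T-g^T(\nabla^T\vec n^T,X)\,\vec n^T .
\]
With $\nabla^e$ the Levi-Civita connection of $g^e$, the Gauss and Weingarten formulas read
\begin{equation}\label{gauss}
(\nabla^T-\hat\Two_e^T)X=\nabla^eX\quad\text{for $X$ tangent to $e$},\qquad
(\nabla^T-\hat\Two_e^T)\vec n^T=0 .
\end{equation}

Around each $p$ choose a sense of rotation, called counterclockwise. Each $T\supset p$ has two codimension-1 faces containing $p$. We call them its \emph{first} and \emph{second sides}, so that $T$ is swept out counterclockwise from the first to the second, and we let $\alpha_p^T$ be the $g^T$-angle between them. Let $J_p^T$ be the endomorphism that vanishes on $T_xp$ and is the counterclockwise quarter turn on the $g^T$-orthogonal plane. When $\mathring p\subset\mathring M$, the polytopes $T\supset p$ form a cycle going once around $p$, and we set
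\[
\Theta_p=2\pi-\sum_{T\supset p}\alpha_p^T,\qquad \hat\Theta_p^T=\Theta_pJ_p^T .
\]
We orient $p$ as boundary of the first side, which is oriented as boundary of $T$. Moving to the second side and then to the next polytope reverses this orientation twice, so it is the same for every $T$ in the cycle.

A \emph{blow-up} of $T$ is a compact oriented polyhedral $n$-manifold $B_T$ with a continuous surjection $\Phi^T:B_T\to T$ that restricts to an orientation-preserving diffeomorphism of the interiors. The open facets (codimension-1 faces) of $B_T$ are indexed by the proper faces $\Delta$ of $T$. The facet $\tilde\Delta^T$ is mapped onto $\mathring\Delta$ by a submersion, which is a diffeomorphism when $\Delta$ has codimension 1. The rest of $\partial B_T$ is denoted $E_T$. The model to keep in mind is the passage to cylindrical coordinates around $p$. We omit the superscript $T$ when it is clear.

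\section{Derivation of the Curvature Formula}

Let $f$ consist of a $g^T$-orthonormal $C^2$ frame $f^T$ on each $\mathring T$, and let $\omega$ be its elementwise connection form. The weak version of \eqref{cartan}, tested against an $\mathfrak{so}(n)$-valued $(n-2)$-form $\phi$, is
\begin{equation}\label{weak}
\dpair{f^*\Omega_\dist,\phi}:=\sum_T\int_{\mathring T}\iprod{\omega\wedge d\phi}+\iprod{(\omega\wedge\omega)\wedge\phi}.
\end{equation}

\subsection{Hypotheses on Frames and Test Forms}\label{hypsection}

The following is \cite[Definition 2]{GM}, written without auxiliary frames.

\begin{definition}\label{framedef}
The frame $f$ is \emph{compatible} if there are blow-ups $B_T$ for which the following hold.
\begin{enumerate}
\item Each $f^T\circ\Phi^T$ extends to a Lipschitz map $F^T$ from $B_T$ to the orthonormal frame bundle of $T$, of class $C^2$ off $E_T$. In particular $\Phi^T$ has the same regularity, and $f^T$ extends to each $\mathring e\subset T$. We write $\theta^T$ for the coframe of either extension.
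\item On each interface $e=T\cap T'$,
\[
\theta^TX=\theta^{T'}X\quad\text{for $X$ tangent to $e$},\qquad \theta^T\vec n^T=-\theta^{T'}\vec n^{T'}.
\]
\item For $p\subset T$, the part of $B_T$ over $\mathring p$ is parametrized by an embedding $\psi$ of $[0,1]\times\mathring p$ with $\Phi(\psi(s,x))=x$. It maps $(0,1)\times\mathring p$ onto $\tilde p^T$ preserving orientation, and it meets the closed facets over the first and second sides in $s=0$ and $s=1$, respectively. For some continuous function $r$ on $p$,
\[
F^T(\psi(s,x))=\exp\big(s\,r(x)J_p^T\big)\,F^T(\psi(0,x)).
\]
\item A continuous path of Regge metrics $g(t)$ and $g(t)$-orthonormal frames $f(t)$ satisfying 1--3 joins $(g,f)$ to a smooth metric $g_0$ with a smooth frame $f_0$. The maps $F^T(t)$ are jointly continuous on $[0,1]\times B_T$.
\end{enumerate}
\end{definition}

From the rotation law in condition 3 we will need only that
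\begin{equation}\label{tangential}
\text{the restriction of $\theta^T$ to $T_xp$ is constant along the arc $(\Phi^T)^{-1}(x)$.}
\end{equation}
If points of a side $\mathring e$ tend to $x\in\mathring p$, then by compactness their lifts to $B_T$ tend to the corresponding endpoint of this arc. Thus condition 2 remains valid at the endpoints of the arcs.

We treat smooth and discontinuous test forms together.

\begin{definition}\label{testdef}
A compactly supported $\mathfrak{so}(n)$-valued $(n-2)$-form $\phi$, of class $C^1$ on each $\mathring T$, is \emph{admissible} if:
\begin{enumerate}
\item[(a)] On each $B_T$, the forms $\Phi^*\phi$ and $d\Phi^*\phi$ are bounded, and $\Phi^*\phi$ extends continuously to $B_T\setminus E_T$.
\item[(b)] For each $\Delta$ of positive codimension there is a form $\phi_\Delta$ on $\mathring\Delta$, zero if $\Delta\subset\partial M$, such that for all $T\supset\Delta$ the trace of this extension on $\tilde\Delta^T$ is $\Phi^*\phi_\Delta$.
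\end{enumerate}
\end{definition}

A smooth compactly supported form whose pullback to $\partial M$ vanishes is admissible, with $\phi_\Delta$ its pullback to $\mathring\Delta$. So is every compatible test form in the sense of \cite{GM}; see Appendix~\ref{compareappendix}. From now on $f$ is compatible and $\phi$ is admissible.

\subsection{Integration by Parts and the Interface Term}\label{ibpsection}

In coordinates on $T$ with Christoffel matrix $\Gamma$, the connection form lifts to $B_T$ as $\omega=F^{-1}dF+F^{-1}(\Phi^*\Gamma)F$. By condition 1 it is bounded and $C^1$ off $E_T$, and by \eqref{cartan} its exterior derivative is bounded as well. So the integrals in \eqref{weak} converge, and Stokes' theorem (Lemma~\ref{stokes}) applies to $\iprod{\omega\wedge\Phi^*\phi}$ on each $B_T$. It gives
\begin{equation}\label{ibp}
\dpair{f^*\Omega_\dist,\phi}=\sum_T\int_{\mathring T}\iprod{\Omega\wedge\phi}
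-\sum_\Delta\ \sum_{T\supsetneq\Delta}\int_{\tilde\Delta^T}\iprod{\omega\wedge\Phi^*\phi_\Delta}.
\end{equation}
The $(n-2)$-form $\phi_\Delta$ is zero if $\dim\Delta<n-2$ or $\Delta\subset\partial M$. Only the interior faces $e$ and $p$ remain, and we have one lemma for each.

\begin{lemma}\label{jumplemma}
On an interface $e=T\cap T'$, the two traces of $\omega$ satisfy
\[
\omega^T-\omega^{T'}=[\hat\Two_e^T]_{f^T}-[\hat\Two_e^{T'}]_{f^{T'}} .
\]
\end{lemma}

\begin{proof}
By \eqref{key} and \eqref{gauss}, on either side the matrix of one-forms $\omega-[\hat\Two_e]_f$ sends
\[
\theta X\mapsto\theta\nabla^eX-d(\theta X)\quad\text{for $X$ tangent to $e$},\qquad
\theta\vec n\mapsto-d(\theta\vec n).
\]
These rules determine the matrix, and by condition 2 they are the same for $T$ and $T'$.
\end{proof}

\subsection{The Angle Defect and the Winding Number}\label{anglesection}

Fix $x\in\mathring p\subset\mathring M$. Each $T\supset p$ contributes an arc $(\Phi^T)^{-1}(x)$, parametrized by $s\in[0,1]$. Joined end to end in counterclockwise order, these arcs form a circle $C_x$.

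\begin{lemma}\label{anglelemma}
The matrix $W_p=\theta^TJ_p^T(\theta^T)^{-1}$ is the same at all points of $C_x$, and
\[
\int_{C_x}\omega=-\Theta_pW_p .
\]
\end{lemma}

\begin{proof}
On the arc of $T$, let $\nu(s)=\exp(s\alpha_p^TJ_p^T)\nu(0)$ be the $g^T$-unit vector orthogonal to $p$ that turns from the first side to the second. Put
\[
u=\theta\nu,\qquad v=\theta J_p\nu .
\]
Where the arc of $T$ meets that of the next polytope $T'$, both values of $\nu$ equal the inward unit normal of $p$ in $e=T\cap T'$, while $J_p\nu$ is $\vec n^T$ on one side and $-\vec n^{T'}$ on the other. By condition 2, $u$ and $v$ are continuous on $C_x$. By condition 2 and \eqref{tangential}, the restriction of $\theta$ to $T_xp$ is constant on $C_x$. Hence $(u,v)$ is a continuously moving orthonormal basis of a fixed plane $P=\theta(T_xp)^\perp\subset\R^n$. The matrix $W_p$ vanishes on $P^\perp$ and is the quarter turn of $P$ taking $u$ to $v$. A plane has only two quarter turns, so $W_p$ is constant.

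Now use \eqref{key} along an arc, first with a constant $X\in T_xp$ and then with $X=\nu$. The base point does not move, so we obtain
\[
\omega|_{P^\perp}=0,\qquad \omega u=\alpha_p^T\,v\,ds-du .
\]
A skew matrix that vanishes on $P^\perp$ is a multiple of $W_p$. Therefore $\omega=(\alpha_p^T\,ds-v\cdot du)W_p$, and
\begin{equation}\label{winding}
\int_{C_x}\omega=\Big(\sum_{T\supset p}\alpha_p^T-2\pi m\Big)W_p ,
\end{equation}
where $m$ counts the turns of $u$ in $P$. Precisely, $m$ is the winding number of the loop $u\cdot u_*+i\,u\cdot v_*$ in the unit circle, with $(u_*,v_*)$ the value of $(u,v)$ at a chosen point of $C_x$.

This loop deforms continuously along the path in condition 4, so we may compute $m$ for $(g_0,f_0)$. There $\theta$ is the single isometry $f_0(x)^{-1}$, and $\nu$ goes once counterclockwise around the $g_0$-unit circle normal to $p$. Thus $m=1$.
\end{proof}

\subsection{The Frame-Independent Formula}\label{mainsection}

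Let $\hat\phi=\theta^{-1}\phi\,\theta$ be the endomorphism-valued form with matrix $\phi$. Its traces are
\[
i_{\mathring e}^*\hat\phi|_T=(\theta^T)^{-1}\phi_e\,\theta^T,\qquad
i_{\mathring p}^*\hat\phi|_T=(\theta^T)^{-1}\phi_p\,\theta^T,
\]
where in the second formula $\theta^T$ is evaluated at $\psi(s,\cdot)$ for some $s$. They are the boundary values of $\Phi^*\hat\phi$ on $\tilde e^T$ and on a slice of $\tilde p^T$, so they are determined by $\hat\phi$. The next statement contains \cite[Theorem 9]{GM}.

\begin{theorem}\label{mainthm}
For a compatible frame $f$ and an admissible form $\phi$,
\begin{equation}\label{main}
\dpair{f^*\Omega_\dist,\phi}=\sum_T\int_{\mathring T}\iprod{\hat R\wedge\hat\phi}
-\sum_{\mathring e\subset\mathring M}\int_{\mathring e}\Big[\!\!\Big[\iprod{\hat\Two_e\wedge i_{\mathring e}^*\hat\phi}\Big]\!\!\Big]
+\sum_{\mathring p\subset\mathring M}\int_{\mathring p}\iprod{\hat\Theta_p\wedge i_{\mathring p}^*\hat\phi}.
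\end{equation}
Here $e=T\cap T'$ is oriented as boundary of $T$, and the jump is the value from $T$ minus the value from $T'$. The last integrand may be evaluated from any $T\supset p$ and any $s\in[0,1]$. In particular, $\dpair{\hat R_\dist,\hat\phi}:=\dpair{f^*\Omega_\dist,\phi}$ depends on $f$ and $\phi$ only through $\hat\phi$.
\end{theorem}

\begin{proof}
The two facets over an interface $e$ induce opposite orientations on it, so together they contribute $-\int_{\mathring e}\langle(\omega^T-\omega^{T'})\wedge\phi_e\rangle$ to \eqref{ibp}. Lemma~\ref{jumplemma} evaluates this jump. By Fubini's theorem on $[0,1]\times\mathring p$ and Lemma~\ref{anglelemma}, the facets over $p$ contribute
\[
-\int_{\mathring p}\iprod{\Big(\int_{C_x}\omega\Big)\wedge\phi_p}=\int_{\mathring p}\iprod{\Theta_pW_p\wedge\phi_p},
\]
and the last integrand involves neither $T$ nor $s$. Replacing both matrices in each pairing by the endomorphisms they represent gives \eqref{main}.
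\end{proof}

\begin{remark}
The proof uses only \eqref{tangential} in place of the rotation law, so the frame need not turn at constant speed around $p$. Condition 4 serves only to show that $m=1$. Without it, $m$ is still constant along each $\mathring p$ by continuity, and \eqref{winding} gives \eqref{main} with $\Theta_p+2\pi(m-1)$ in place of $\Theta_p$. Given the other conditions, \eqref{main} therefore holds for all $\phi$ if and only if $m=1$ at every interior $p$.
\end{remark}

\subsection{The Matrix Formula and the Gauge Transformation Law}\label{framesection}

To state \cite[Theorem 4]{GM} we need its notation. Choose orthonormal frames $E_e$ on $e$ and $E_p$ on $p$. Let $E_e^T=(E_e,\vec n^T)$, and when $e$ is the first side of $T$ at $p$, let $E_{p,e}^T=(E_p,\nu(0),-\vec n^T)$. Define orthogonal matrices by $f^T=E_e^T\mu_e^T$ and $E_e^T=E_{p,e}^TA_{p,e}^T$, extending $\mu_e^T$ from $\mathring e$ to $\mathring p$ by continuity. Let $\Two_e^T$ be the matrix of $\hat\Two_e^T$ in the frame $E_e^T$, and put $[\![\Two_e]\!]=\Two_e^T+\Two_e^{T'}$. Finally, let $w^{n-1}_n$ be the matrix of $J_p^T$ in the frame $E_{p,e}^T$; it generates rotations of the last two coordinates.

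\begin{theorem}\label{framethm}
Let $f$ be compatible and let $\phi$ be admissible, for instance smooth and compactly supported with zero pullback to $\partial M$. Then
\begin{align*}
\dpair{f^*\Omega_\dist,\phi}=\sum_T\int_{\mathring T}\iprod{\Omega\wedge\phi}
&-\sum_{\mathring e\subset\mathring M}\int_{\mathring e}\iprod{\Ad\big((\mu_e^T)^{-1}\big)[\![\Two_e]\!]\wedge\phi_e}\\
&+\sum_{\mathring p\subset\mathring M}\int_{\mathring p}\Theta_p\iprod{\Ad\big((A_{p,e}^T\mu_e^T)^{-1}\big)w^{n-1}_n\wedge\phi_p}.
\end{align*}
If $h:M\to O(n)$ is continuous and piecewise smooth, then $fh$ is compatible and $(fh)^*\Omega_\dist=\Ad(h^{-1})f^*\Omega_\dist$, in the sense that
\[
\dpair{(fh)^*\Omega_\dist,\phi}=\dpair{f^*\Omega_\dist,\Ad(h)\phi}.
\]
\end{theorem}

\begin{proof}
The first formula is \eqref{main} written in the frame $f$. Indeed, $f^T=E_{p,e}^TA_{p,e}^T\mu_e^T$ at $s=0$, which identifies $W_p$. Condition 2 says that $\mu_e^{T'}=D\mu_e^T$ with $D=\operatorname{diag}(1,\dots,1,-1)$, and conjugation by $D$ changes the sign of $\Two_e^{T'}$, which identifies the jump.

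Right multiplication by $h$ preserves conditions 1--3, so $f(t)h$ joins $fh$ to $f_0h$. To reach a smooth frame, use a partition of unity to choose a smooth $k:M\to\R^{n\times n}$ with $\|k-h\|<1$ everywhere in operator norm. The matrices $(1-t)h+tk$ are invertible, and the Gram--Schmidt process turns them into continuous, piecewise smooth maps $h_t:M\to O(n)$ with $h_0=h$ and $h_1$ smooth. The path $f_0h_t$ completes condition 4.

The form $\Ad(h)\phi$ is admissible, with traces $\Ad(h)\phi_\Delta$. The pairs $(fh,\phi)$ and $(f,\Ad(h)\phi)$ define the same $\hat\phi$, so the transformation law follows from Theorem~\ref{mainthm}.
\end{proof}

\appendix

\section{Appendix: Stokes' Theorem on a Blow-Up}\label{stokesappendix}

The following fact is standard (compare \cite{Whitney}), and for bounded forms a cutoff proves it.

\begin{lemma}\label{stokes}
Let $B$ be a compact oriented polyhedral $k$-manifold, and let $E$ be the union of its faces of codimension at least 2. Let $\beta$ be a $(k-1)$-form that is continuous on $B\setminus E$ and locally Lipschitz on $\mathring B$, with $\beta$ and $d\beta$ bounded. Then $\int_{\mathring B}d\beta=\int_{\partial B\setminus E}\beta$.
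\end{lemma}

\begin{proof}
If $\beta$ vanishes near $E$, a partition of unity reduces the claim to the half-space $x_k\ge0$, where we integrate over $x_k\ge\delta$ and let $\delta\to0$. In general, work in a chart and apply this case to $\chi_\varepsilon\beta$, where $\chi_\varepsilon=\min\{1,\max\{0,\dist(\cdot,E)/\varepsilon-1\}\}$. The extra term $d\chi_\varepsilon\wedge\beta$ has size $O(1/\varepsilon)$ on a set of volume $O(\varepsilon^2)$, so its integral tends to zero. The other terms converge by dominated convergence.
\end{proof}

\section{Appendix: Comparison with the Original Definitions}\label{compareappendix}

\paragraph{Frames.}
In \cite{GM} the counterclockwise sense is the one that makes $E_{p,e}^T$ positively oriented. Condition 2 is written there as $\mu_e^{T'}=D\mu_e^T$, which is equivalent to ours because $(\mu_e^T)^{-1}=\theta^TE_e^T$. The rotation law is written as
\[
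F^T(\psi(s,x))=E_{p,e}^T\exp(s\,r\,w^{n-1}_n)A_{p,e}^T\mu_e^T,
\]
which is equivalent to ours because $E_{p,e}^Tw^{n-1}_n=J_p^TE_{p,e}^T$. We have made explicit three conventions that are used tacitly in \cite[Sections 2.2--2.4]{GM}: the mesh is locally finite, $\psi$ covers the whole facet over $p$ from one side to the other, and the blow-ups stay fixed during the homotopy.

\paragraph{Test forms.}
A compatible test form \cite[Definition 5]{GM} is compactly supported, is $C^2$ on each $\mathring T$, and has the following properties.
\begin{enumerate}
\item[(i)] The form $\Phi^*\phi$ has a Lipschitz extension $\tilde\phi^T$ to $B_T$, whose contraction with any vector in $\ker d\Phi$ is zero.
\item[(ii)] Its two traces on an interface $e$ have a common value $\phi_e$.
\item[(iii)] The form $\psi^*\tilde\phi^T$ is the pullback of a form $\phi_p^T$ on $\mathring p$.
\item[(iv)] Its traces on the facets over $\partial M$ vanish.
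\end{enumerate}
The second clause of (i) is listed in that definition as a consequence of the first. It is automatic when $\phi$ is bounded, and in general we read it as part of the definition. The test forms of \cite[Theorem 9]{GM} are the corresponding forms $\hat\phi$.

Such a form is admissible. Condition (a) follows from (i), and (b) holds on interfaces and on $\partial M$ by (ii) and (iv). If $\dim\Delta<n-2$, the span of any $n-2$ independent vectors tangent to $\tilde\Delta^T$ contains a nonzero vector of $\ker d\Phi$, so the trace is zero. It remains to see that $\phi_p^T=\phi_p^{T'}$ whenever $p\subset e=T\cap T'$. Let $\rho$ be a smooth function on $e$ whose support meets $\partial e$ only in $\mathring p$. Lemma~\ref{stokes}, applied to $(\rho\circ\Phi)\tilde\phi^T$ on the closure of $\tilde e^T$, gives
\[
\int_{\mathring e}d(\rho\,\phi_e)=\int_{\mathring p}\rho\,\phi_p^T ,
\]
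with $p$ oriented as boundary of $e$. The same holds for $T'$, and $\rho$ is arbitrary, so the two forms agree.

Finally, this identity also holds for the entries of $\hat\phi$ in coordinates on $T$, with the trace on $p$ taken at the end of the arc belonging to $e$. Likewise $\int_{\mathring T}d(\eta\wedge\hat\phi)=\int_{\mathring e}\eta\wedge i_{\mathring e}^*\hat\phi|_T$ for every smooth one-form $\eta$ whose support meets $\partial T$ only in $\mathring e$. These identities determine the traces of $\hat\phi$, so the right-hand side of \eqref{main} does not depend on the choice of blow-ups either.

\begin{thebibliography}{99}

\bibitem{BKG1} Y. Berchenko-Kogan and E. S. Gawlik, \emph{Finite element approximation of the Levi-Civita connection and its curvature in two dimensions}, arXiv:2111.02512.

\bibitem{BKG2} Y. Berchenko-Kogan and E. S. Gawlik, \emph{Blow-up Whitney forms, shadow forms, and Poisson processes}, arXiv:2402.03198.

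\bibitem{CMS} J. Cheeger, W. M\"uller, and R. Schrader, \emph{On the curvature of piecewise flat spaces}, Comm. Math. Phys. 92 (1984), 405--454.

\bibitem{Chern} S.-S. Chern, \emph{A simple intrinsic proof of the Gauss--Bonnet formula for closed Riemannian manifolds}, Ann. of Math. 45 (1944), 747--752.

\bibitem{Christiansen} S. H. Christiansen, \emph{Exact formulas for the approximation of connections and curvature}, arXiv:1307.3376.

\bibitem{CDS} K. Crane, M. Desbrun, and P. Schr\"oder, \emph{Trivial connections on discrete surfaces}, Computer Graphics Forum 29 (2010), 1525--1533.

\bibitem{GM} E. S. Gawlik and J. McKee, \emph{On the curvature of Regge metrics}, arXiv:2510.25027.

\bibitem{GNSW} J. Gopalakrishnan, M. Neunteufel, J. Sch\"oberl, and M. Wardetzky, \emph{Generalizing Riemann curvature to Regge metrics}, arXiv:2311.01603.

\bibitem{Regge} T. Regge, \emph{General relativity without coordinates}, Nuovo Cimento 19 (1961), 558--571.

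\bibitem{Strichartz} R. S. Strichartz, \emph{Defining curvature as a measure via Gauss--Bonnet on certain singular surfaces}, J. Geom. Anal. 30 (2020), 153--160.

\bibitem{Whitney} H. Whitney, \emph{Geometric Integration Theory}, Princeton University Press, 1957.

\end{thebibliography}

\end{document}
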